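\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\CLIM}{\mathrm{CLIM}}
\newcommand{\SaS}{\mathrm{S}\alpha\mathrm{S}}

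\begin{document}

\title[Markov Superpositions and CBI-Processes]{On Markov Superpositions and the Limit Distributions of Continuous-State Branching Processes with Immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of independent copies of a continuous-state branching process with immigration (CBI-process) is a Markov process. We prove a converse. Suppose that a non-negative process has spread-out or lattice marginals, and that the sum of $n$ independent copies of it is Markov for infinitely many $n$. Then at every time either its future or its past has a conditional Laplace exponent that is affine in the present state. If the process is stationary and stochastically continuous with a spread-out marginal, then it is a CBI-process up to an additive constant and a reversal of time. This yields a description of the limit distributions of CBI-processes in which neither branching nor infinite divisibility is assumed. A Fourier version of the argument extends Doob's theorem on Gaussian Markov processes to symmetric $\alpha$-stable processes: for $0<\alpha<2$, the only non-constant, stationary and stochastically continuous ones that are Markov are the Ornstein-Uhlenbeck process and its time reversal.
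\end{abstract}

\maketitle

\section{Introduction}

Continuous-state branching processes with immigration (CBI-processes) go back to \citet{Kawazu1971}. They are the Markov processes on the half-line whose conditional Laplace exponent is an affine function of the current state. It follows that the sum of independent copies of a CBI-process is again Markov, a property that sums of independent Markov processes rarely have. \citet{Shiga1973}, and in higher dimensions \citet{Duffie2003}, showed that affine processes are characterized by a stronger form of additivity. They require that the process started at $x_1+\dots+x_n$ be the sum of independent Markov processes started at $x_1,\dots,x_n$, for \emph{every} choice of the starting points. That hypothesis is a form of the branching property, and it leaves open whether the mere Markov property of the sums forces branching.

A similar question arises for limit distributions, whose existence is settled by the results of \citet{Pinsky1972} and \citet{Li2011}. \citet{KM2012} computed their L\'evy-Khintchine triplet, showed that they form a larger class than the self-decomposable laws on the half-line, and asked for a structural characterization of this class. For a given branching mechanism, the stationary laws are described by a decomposability relative to the branching semigroup; see \citet{vanHarn1982} for the discrete case and \citet[Sec.~3.2]{Li2012}. Later \citet{Handa2012} proved that all generalized gamma convolutions belong to the class, and \citet{Chazal2018} studied the smoothness of the densities. In these works the branching structure is part of the data.

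In this article we show that the Markov property of the sums does force branching, provided that time may run in either direction. Let $X^{[n]}$ be the sum of $n$ independent copies of a non-negative process $X$. Our main result (Theorem~\ref{thm:Main}) states, under a mild condition on the marginals, that if $X^{[n]}$ is Markov for infinitely many $n$, then at each time $t$ the future or the past of $X$ depends on $X_t$ in an affine way. For a stationary, stochastically continuous process with a spread-out marginal law, whose support begins at $\gamma$, this becomes (Theorem~\ref{thm:Stationary})
\[
X^{[n]}\text{ is Markov for all } n
\quad\Longleftrightarrow\quad
X-\gamma\text{ or its time reversal is a CBI-process.}
\]
We assume no transition function, no moments and no infinite divisibility. As a consequence we obtain an answer to the question of \citet{KM2012}. Up to translation, the non-degenerate limit distributions of CBI-processes are exactly the spread-out laws on the half-line that are marginals of a non-constant process of this kind (Corollary~\ref{cor:CLIM}).

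The proof compares four exponential families, obtained by tilting the law of $X_t$ by the past, by the future, by both or by neither. The local limit theorem turns the Markov property of $X^{[n]}$ into two identities for their precisions (reciprocal variances), namely
\[
s_{11}+s_{00}=s_{10}+s_{01}\qquad\text{and}\qquad s_{11}\,s_{00}=s_{10}\,s_{01}.
\]
Hence $s_{00}$ equals $s_{10}$ or $s_{01}$, and these are the two directions of time.

Stable processes are superpositions of themselves up to scaling, so the same idea applies to them. By \citet{Doob1942}, a non-constant, stationary, stochastically continuous Gaussian Markov process is an Ornstein-Uhlenbeck process. \citet{Adler1990} took up the corresponding problem for symmetric $\alpha$-stable processes. They derived necessary conditions for the Markov property when $1<\alpha<2$, and they exhibited two stationary examples, the stable Ornstein-Uhlenbeck process and its time reversal. To our knowledge it has remained undecided whether there are others. In Section~\ref{sec:Further} we prove that there are none, for any $\alpha\in(0,2)$. We also show there that the hypotheses of the main results cannot simply be dropped.

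A related classification is due to \citet{Wolpert2011}, who treat stationary Markov processes that are integer-valued, time-reversible and infinitely divisible. Under reversibility the two alternatives above coincide.

\section{Preliminaries}\label{sec:Preliminaries}

\subsection{CBI-Processes and their Limit Distributions}

Write $\Rplus=[0,\infty)$. Consider functions of the form
\begin{align}
F(u)&=bu+\int_{(0,\infty)}\bigl(1-\ee^{-u\xi}\bigr)\,m(\dd\xi),\label{Eq:F}\\
R(u)&=-au^2+\beta u-\int_{(0,\infty)}\bigl(\ee^{-u\xi}-1+u\xi\mathbf 1_{\{\xi\le1\}}\bigr)\,\mu(\dd\xi),\label{Eq:R}
\end{align}
where $a,b\ge0$, $\beta\in\RR$, and the measures $m$ and $\mu$ integrate $1\wedge\xi$ and $1\wedge\xi^2$ respectively.

\begin{thm}[\citet{Kawazu1971}]\label{Thm:KW}
Suppose that $\int_{0+}\dd u/\max(R(u),0)=\infty$. Then there is a unique conservative Markov semigroup on $\Rplus$ with
\begin{equation}\label{Eq:CBI}
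\EE^x\bigl[\ee^{-uX_t}\bigr]=\exp\bigl(-\phi(t,u)-x\psi(t,u)\bigr),\qquad t,u,x\ge0,
\end{equation}
where $\phi,\psi\ge0$ and, for $u>0$,
\begin{equation}\label{Eq:Riccati}
\partial_t\psi=R(\psi),\quad\psi(0,u)=u,\qquad\partial_t\phi=F(\psi),\quad\phi(0,u)=0.
\end{equation}
\end{thm}

A Markov process with this semigroup is a \emph{CBI-process} with immigration mechanism $F$ and branching mechanism $R$. A \emph{stationary CBI-process} is a stationary Markov process indexed by $\RR$ that has such a semigroup. It is stochastically continuous by \eqref{Eq:CBI}. A law $L$ is the \emph{limit distribution} of a CBI-process if $X_t$ converges to $L$ in distribution from every starting point. We write $\CLIM$ for the class of these laws and use two of their properties.

\begin{thm}[{\citet[Thm.~2.6 and Prop.~4.5]{KM2012}}]\label{Thm:KM}
The limit distribution of a CBI-process is invariant for it. It is absolutely continuous, except possibly for an atom at the left endpoint of its support.
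\end{thm}

\subsection{Superpositions and Affine Dependence}

Let $X=(X_t)_{t\in T}$ be a process indexed by a set $T\subset\RR$. All statements concern finite-dimensional distributions. We call $X$ \emph{Markov} if, for each $t\in T$, the families $(X_s)_{s\le t}$ and $(X_s)_{s\ge t}$ are conditionally independent given $X_t$. This property is shared by the \emph{time reversal} $(X_{-t})_{t\in -T}$. We call $X$ \emph{constant} if $X_s=X_t$ a.s.\ for all $s,t$. For any random vector or process $Z$, the \emph{superposition} $Z^{[n]}$ is the sum of $n$ independent copies of $Z$.

Suppose that $X$ takes values in $\Rplus$. Let $\cC_t^+$ be the set of finite sums $\sum_iu_iX_{s_i}$ with $u_i\ge0$ and $s_i\ge t$, and define $\cC_t^-$ in the same way with $s_i\le t$.

\begin{defn}
Let $V$ and $Y$ be non-negative random variables. We say that $V$ is \emph{affine in} $Y$ if there are real numbers $\phi,\psi$ such that
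\[
\EE\bigl[\ee^{-V}\,\big|\,Y\bigr]=\ee^{-\phi-\psi Y}\quad\text{a.s.}
\]
The process $X$ is \emph{forward affine at} $t$ if every element of $\cC_t^+$ is affine in $X_t$. It is \emph{backward affine at} $t$ if every element of $\cC_t^-$ is affine in $X_t$.
\end{defn}

Iterating \eqref{Eq:CBI} shows that a CBI-process is forward affine at all times. We need the following converse, in which the affine formula is known only almost surely, on a state space that is not specified. The proof is given in the appendix. A law on $\RR$ is called \emph{lattice} if it is carried by a set $a+h\ZZ$ with $h>0$; this includes point masses.

\begin{prop}\label{Prop:identification}
Let $(X_t)_{t\in\RR}$ be a stationary, stochastically continuous Markov process in $\Rplus$ that is forward affine at $0$. Suppose that its marginal law $L$ is not lattice and that $0\in\supp L$. Then $X$ is a stationary CBI-process. If $X$ is not constant, then $L$ is the limit distribution of this CBI-process.
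\end{prop}

\subsection{Results on Local Limits}

A law on $\RR$ is \emph{spread out} if one of its convolution powers has a non-zero absolutely continuous component. Both parts of the next theorem can be found in \citet[Ch.~4]{Ibragimov1971}.

\begin{thm}[Prokhorov, Gnedenko]\label{Thm:LLT}
Let $P$ be a law with mean $x$ and variance $\sigma^2\in(0,\infty)$. Let $S_n$ have law $P^{*n}$, and let $g$ be the centered normal density with variance $\sigma^2$.
\begin{enumerate}[(i)]
\item If $P$ is spread out, and $q_n$ is the density of the absolutely continuous part of the law of $(S_n-nx)/\sqrt n$, then $\int|q_n-g|\,\dd z\to0$.
\item If $P$ is carried by $a+h\ZZ$ with $h$ maximal, and $q_n(z)=h^{-1}\sqrt n\,\PP(S_n=nx+\sqrt n z)$, then $q_n(z)-g(z)\to0$ uniformly over those $z$ with $nx+\sqrt nz\in na+h\ZZ$.
\end{enumerate}
\end{thm}

\section{Characterization by the Markov Property of Superpositions}\label{sec:Main}

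The main result requires neither stationarity nor any regularity in time, and the time set may be discrete or continuous.

\begin{thm}\label{thm:Main}
Let $X=(X_t)_{t\in T}$ take values in $\Rplus$, and suppose that the law of each $X_t$ is spread out or lattice. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $X^{[n]}$ is Markov for infinitely many $n$;
\item $X^{[n]}$ is Markov for all $n\ge1$;
\item $X$ is Markov, and at each $t\in T$ it is forward affine or backward affine.
\end{enumerate}
\end{thm}

\begin{rem}
If $X$ is Markov, then $X^{[n]}$ is a function of the Markov process formed by the $n$ copies. There are two classical sufficient conditions for such a function to be Markov: Dynkin's criterion and the intertwining criterion of \citet{Rogers1981}. They correspond to the forward and the backward alternative in (c). The theorem says that for superpositions these two mechanisms are the only ones.
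\end{rem}

For a stationary process the direction is the same at all times, and the process can be identified.

\begin{thm}\label{thm:Stationary}
Let $(X_t)_{t\in\RR}$ be a stationary, stochastically continuous process in $\Rplus$ with a spread-out marginal law $L$, and put $\gamma=\min\supp L$. Then the following are equivalent:
\begin{enumerate}[(a)]
\item $X^{[n]}$ is Markov for infinitely many $n$;
\item $X^{[n]}$ is Markov for all $n\ge1$;
\item $X-\gamma$ or its time reversal is a stationary CBI-process.
\end{enumerate}
\end{thm}

Both alternatives in (c) are needed. For instance, the reversal of a stationary CBI-process with jumps has negative jumps, and so it is not a CBI-process. The marginal law, however, does not depend on the direction of time.

\begin{cor}\label{cor:CLIM}
Let $L$ be a law on $\Rplus$ that is not a point mass. Then the following are equivalent:
\begin{enumerate}[(a)]
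\item $L$ is a translate of a law in $\CLIM$;
\item $L$ is spread out, and it is the marginal law of a non-constant, stationary, stochastically continuous process all of whose superpositions are Markov.
\end{enumerate}
If $0\in\supp L$, then both are equivalent to $L\in\CLIM$.
\end{cor}

These results rest on a lemma about three random variables, which play the roles of past, present and future. Its proof uses exponential tilting combined with a local limit theorem, as in the saddlepoint method of \citet{Daniels1954}. It also uses the fact that a natural exponential family is determined by its variance function; see \citet{Morris1982}. For a family $(c_j)$ indexed by $j\in\{00,10,01,11\}$ we write
\[
\Delta c_j=c_{11}+c_{00}-c_{10}-c_{01}.
\]

\begin{lem}\label{Lem:triple}
Let $(U,Y,V)$ be a random vector in $\Rplus^3$ such that the law of $Y$ is spread out or lattice. Suppose that, for infinitely many $n$, the variables $U^{[n]}$ and $V^{[n]}$ are conditionally independent given $Y^{[n]}$. Then $U$ or $V$ is affine in $Y$, and
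\begin{equation}\label{Eq:factorization}
\EE\bigl[\ee^{-U-V}\,\big|\,Y\bigr]=\EE\bigl[\ee^{-U}\,\big|\,Y\bigr]\,\EE\bigl[\ee^{-V}\,\big|\,Y\bigr]\quad\text{a.s.}
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be the infinite set of integers in the hypothesis. If $Y$ is degenerate, then $U$ and $V$ are both affine in $Y$, and \eqref{Eq:factorization} follows by taking $n$-th roots for one $n\in N$. Assume from now on that $Y$ is not degenerate.

\emph{Step 1: four exponential families.} For $j=j_1j_2$ define the finite measure
\[
\nu_j(\dd y)=\EE\bigl[\ee^{-j_1U-j_2V};\,Y\in\dd y\bigr].
\]
Each $\nu_j$ is equivalent to the law $\nu=\nu_{00}$ of $Y$. By independence of the copies,
\[
\nu_j^{*n}=r_{j,n}\,\nu^{*n},\qquad\text{where}\quad r_{j,n}(y)=\EE\bigl[\ee^{-j_1U^{[n]}-j_2V^{[n]}}\,\big|\,Y^{[n]}=y\bigr]>0 .
\]
As $r_{00,n}=1$, the hypothesis gives
\begin{equation}\label{Eq:r_identity}
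r_{11,n}\,r_{00,n}=r_{10,n}\,r_{01,n}\qquad\nu^{*n}\text{-a.e., for all }n\in N.
\end{equation}

Put $\ell_j(\lambda)=\log\int\ee^{-\lambda y}\nu_j(\dd y)$ for $\lambda>0$. This function is real-analytic with $\ell_j''>0$. As $\lambda\to\infty$, the derivative $-\ell_j'(\lambda)$ decreases to $\gamma=\min\supp\nu$, which does not depend on $j$. Hence there is an interval $J=(\gamma,x_1)$ on which, for every $j$, the equation $-\ell_j'(\lambda_j(x))=x$ defines a real-analytic function $\lambda_j>0$. For $x\in J$ the probability measure
\[
P_j(\dd y)=\exp\bigl(-\lambda_j(x)y-\ell_j(\lambda_j(x))\bigr)\,\nu_j(\dd y)
\]
has mean $x$ and variance $1/s_j(x)$, where
\begin{equation}\label{Eq:precision}
s_j(x)=\frac1{\ell_j''(\lambda_j(x))}=-\lambda_j'(x).
\end{equation}

\emph{Step 2: two identities for the precisions.} Fix $x\in J$ and omit it from the notation. Since $P_j^{*n}$ is equivalent to $\nu^{*n}$, the four laws $P_j$ are all spread out, or all lattice with the same maximal span. Let $q_{j,n}$ and $g_j$ be the functions that Theorem~\ref{Thm:LLT} associates with $P_j$. With $y=nx+\sqrt nz$ we have
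\[
q_{j,n}(z)=\exp\bigl(-\lambda_jy-n\ell_j(\lambda_j)\bigr)\,r_{j,n}(y)\,w_n(y),
\]
where $w_n$ does not depend on $j$. Indeed, $w_n$ is $\sqrt n$ times the density of the absolutely continuous part of $\nu^{*n}$ in the spread-out case, and $w_n(y)=h^{-1}\sqrt n\,\nu^{*n}(\{y\})$ in the lattice case. Therefore \eqref{Eq:r_identity} implies, for $n\in N$,
\begin{equation}\label{Eq:q_identity}
q_{11,n}(z)\,q_{00,n}(z)=\ee^{-nA-\sqrt n\,zB}\,q_{10,n}(z)\,q_{01,n}(z),
\end{equation}
where
\[
A=\Delta\bigl(\lambda_jx+\ell_j(\lambda_j)\bigr),\qquad B=\Delta\lambda_j .
\]
This holds for Lebesgue-almost every $z$ in the spread-out case, and at every rescaled lattice point in the lattice case.

Given $z\in\RR$, we can choose points $z_n\to z$, $n\in N$, at which \eqref{Eq:q_identity} holds and such that $q_{j,n}(z_n)\to g_j(z)$ for all four $j$. In the lattice case take the nearest rescaled lattice point. In the spread-out case put
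\[
\eta_n^2=\frac1n+\sum_j\int|q_{j,n}-g_j|\,\dd z\longrightarrow0 .
\]
The average of $\sum_j|q_{j,n}-g_j|$ over $[z,z+\eta_n]$ is less than $\eta_n$. So this sum is at most $\eta_n$ on a subset of positive measure, and we pick $z_n$ there.

Taking logarithms in \eqref{Eq:q_identity}, we obtain
\[
-nA-\sqrt n\,z_nB\longrightarrow\Delta\log g_j(z)=\tfrac12\Delta\log s_j-\tfrac12z^2\,\Delta s_j
\]
as $n\to\infty$ in $N$. The limit is finite. Dividing by $n$ gives $A=0$, and then the choice $z=1$ gives $B=0$. Thus the limit is zero for every $z$, which means that
\begin{equation}\label{Eq:sum_product}
s_{11}+s_{00}=s_{10}+s_{01}\qquad\text{and}\qquad s_{11}\,s_{00}=s_{10}\,s_{01}.
\end{equation}

\emph{Step 3: the dichotomy.} Eliminating $s_{11}$ from \eqref{Eq:sum_product} yields
\[
\bigl(s_{10}(x)-s_{00}(x)\bigr)\bigl(s_{01}(x)-s_{00}(x)\bigr)=0\qquad\text{for all }x\in J.
\]
Both factors are real-analytic on $J$, so one of them vanishes identically. By symmetry we may suppose that it is the second.

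By \eqref{Eq:precision} there is then a constant $\psi$ with $\lambda_{00}=\lambda_{01}+\psi$ on $J$. Hence $\ell_{01}'(\lambda)=\ell_{00}'(\lambda+\psi)$ for all large $\lambda$. It follows that $\ell_{01}(\lambda)=\ell_{00}(\lambda+\psi)-\phi$ for all large $\lambda$ and some constant $\phi$. By uniqueness of Laplace transforms,
\[
\nu_{01}(\dd y)=\ee^{-\phi-\psi y}\,\nu(\dd y),
\]
that is, $V$ is affine in $Y$.

In particular $r_{01,n}(y)=\ee^{-n\phi-\psi y}$. For $n\in N$, equation \eqref{Eq:r_identity} now reads $\nu_{11}^{*n}=\ee^{-n\phi-\psi y}\nu_{10}^{*n}$. Taking $n$-th roots of the Laplace transforms we get $\nu_{11}=\ee^{-\phi-\psi y}\nu_{10}$, which is \eqref{Eq:factorization}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Trivially (b) implies (a). Assume (a) and fix $t\in T$. Lemma~\ref{Lem:triple} applies to $(U,X_t,V)$ for every $U\in\cC_t^-$ and every $V\in\cC_t^+$.

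By \eqref{Eq:factorization}, the conditional joint Laplace transform of finitely many past and finitely many future values, given $X_t$, factorizes. Almost surely this holds for all rational arguments at once. So the past and the future are conditionally independent given $X_t$, and $X$ is Markov. If $X$ is not forward affine at $t$, choose $V\in\cC_t^+$ that is not affine in $X_t$. The lemma then shows that every $U\in\cC_t^-$ is affine in $X_t$. This proves (c).

Assume (c), and fix $t$ and $n$. By symmetry we may suppose that $X$ is forward affine at $t$. For $V\in\cC_t^+$ the Markov property gives $\EE[\ee^{-V}\,|\,X_s,\,s\le t]=\ee^{-\phi-\psi X_t}$. Let $\mathcal G_t$ be generated by the values of all $n$ copies up to time $t$. By independence,
\[
\EE\bigl[\ee^{-V^{[n]}}\,\big|\,\mathcal G_t\bigr]=\exp\bigl(-n\phi-\psi X_t^{[n]}\bigr).
\]
Hence the conditional law of the future of $X^{[n]}$ given $\mathcal G_t$ depends only on $X^{[n]}_t$. Since $\mathcal G_t$ contains the past of $X^{[n]}$, this proves (b).
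\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stationary}]
Subtracting $\gamma$ does not affect (a) or (b), so we may assume that $\gamma=0$. If (c) holds, then $X$ is Markov and is forward affine at all times or backward affine at all times. So (b) follows from Theorem~\ref{thm:Main}, and (b) implies (a).

Suppose that (a) holds. By Theorem~\ref{thm:Main}, $X$ is Markov, and $X$ or its time reversal is forward affine at $0$. A spread-out law is not lattice, so Proposition~\ref{Prop:identification} yields (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CLIM}]
Let $L\in\CLIM$ be non-degenerate. By Theorem~\ref{Thm:KM} it is spread out and is the marginal law of a stationary CBI-process. This process is not constant, because its transition laws converge to $L$, and all its superpositions are Markov. Adding a constant preserves these properties, so (a) implies (b).

Conversely, let $X$ be a process as in (b), and put $\gamma=\min\supp L$. By Theorem~\ref{thm:Main}, Proposition~\ref{Prop:identification} applies to $X-\gamma$ or to its time reversal. Hence the law of $X_0-\gamma$ belongs to $\CLIM$. This gives (a) and the last assertion.
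\end{proof}

\section{Further Results: Stable Markov Processes and Examples}\label{sec:Further}

Throughout this section $0<\alpha<2$. A process is \emph{symmetric $\alpha$-stable} ($\SaS$) if all its finite-dimensional distributions are. For such a process $X^{[n]}$ has the law of $n^{1/\alpha}X$. Thus, if $X$ is Markov, so are all its superpositions. Theorem~\ref{thm:Main} does not apply, since $X$ is real-valued and has no exponential moments, but its conclusion survives. By an \emph{$\SaS$ Ornstein-Uhlenbeck process} we mean
\[
X_t=\int_{-\infty}^t\ee^{-\rho(t-s)}\,\dd Z_s,\qquad t\in\RR,
\]
where $\rho>0$ and $Z$ is a non-zero $\SaS$ L\'evy process indexed by $\RR$.

\begin{thm}\label{thm:Stable}
Let $X=(X_t)_{t\in T}$ be an $\SaS$ Markov process.
\begin{enumerate}[(i)]
\item For each $t$ such that $X_t$ is not a.s.\ zero, at least one of the following holds:
\begin{itemize}
\item for every $s>t$ there is $c\in\RR$ such that $X_s-cX_t$ is independent of $(X_r)_{r\le t}$;
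\item for every $s<t$ there is $c\in\RR$ such that $X_s-cX_t$ is independent of $(X_r)_{r\ge t}$.
\end{itemize}
\item If $T=\RR$ and $X$ is stationary, stochastically continuous and not constant, then $X$ or its time reversal is an $\SaS$ Ornstein-Uhlenbeck process.
\end{enumerate}
\end{thm}

The following lemma takes the place of Lemma~\ref{Lem:triple}. Its proof compares sublevel sets of characteristic exponents instead of using a local limit theorem.

\begin{lem}\label{Lem:stable_triple}
Let $(U,Y,V)$ be an $\SaS$ vector such that $Y$ is not a.s.\ zero. If $U$ and $V$ are conditionally independent given $Y$, then there is $c\in\RR$ such that $U-cY$ or $V-cY$ is independent of $Y$.
\end{lem}

\begin{proof}
There is a finite measure $\Gamma$ on the unit sphere of $\RR^3$ such that
\[
\EE\bigl[\ee^{\ii(uU+\lambda Y+vV)}\bigr]=\ee^{-\Psi(u,\lambda,v)},\qquad\Psi(u,\lambda,v)=\int|u\omega_1+\lambda\omega_2+v\omega_3|^\alpha\,\Gamma(\dd\omega);
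\]
see \citet[Thm.~2.4.3]{ST1994}. We rescale $Y$ so that $\Psi(0,\lambda,0)=|\lambda|^\alpha$. Let $(\xi,\zeta)$ have the law of $(\omega_1/\omega_2,\omega_3/\omega_2)$ under the probability measure $|\omega_2|^\alpha\Gamma(\dd\omega)$. Then $\xi$ and $\zeta$ have finite moments of order $\alpha$, and
\begin{equation}\label{Eq:Psi}
\Psi(u,\lambda,v)=\EE|\lambda+u\xi+v\zeta|^\alpha+\Psi_0(u,v),
\end{equation}
where $\Psi_0$ is the contribution of the set $\{\omega_2=0\}$. It suffices to find constants $c$ and $C$ such that
\begin{equation}\label{Eq:goal}
\Psi(1,\lambda,0)=|\lambda+c|^\alpha+C\ \text{ for all }\lambda,\quad\text{or}\quad\Psi(0,\lambda,1)=|\lambda+c|^\alpha+C\ \text{ for all }\lambda .
\end{equation}
Indeed, in the second case homogeneity gives $\Psi(0,\lambda-cv,v)=|\lambda|^\alpha+C|v|^\alpha$, so that $V-cY$ is independent of $Y$. The first case is symmetric.

\emph{Step 1: equimeasurability.} By \eqref{Eq:Psi}, the function $\lambda\mapsto\ee^{-\Psi(u,\lambda,v)}$ is integrable. So the complex measure $\EE[\ee^{\ii(uU+vV)};\,Y\in\dd y]$ has a bounded, continuous, integrable density $f_{u,v}$. Conditional independence gives $f_{u,v}f_{0,0}=f_{u,0}f_{0,v}$. Taking Fourier transforms at $\kappa\in\RR$, we obtain $\int\ee^{-G_1}\dd\lambda=\int\ee^{-G_2}\dd\lambda$, where
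\[
G_1(\lambda)=\Psi(u,\lambda,v)+\Psi(0,\kappa-\lambda,0),\qquad G_2(\lambda)=\Psi(u,\lambda,0)+\Psi(0,\kappa-\lambda,v).
\]
Now multiply $(u,\kappa,v)$ and the variable of integration by $\theta^{1/\alpha}$. This shows that $\int\ee^{-\theta G_1}\dd\lambda=\int\ee^{-\theta G_2}\dd\lambda$ for all $\theta>0$. By uniqueness of Laplace transforms,
\begin{equation}\label{Eq:equimeasurable}
\mathrm{Leb}\{G_1\le y\}=\mathrm{Leb}\{G_2\le y\}\qquad\text{for all }y,u,\kappa,v\in\RR .
\end{equation}
The functions $G_1$ and $G_2$ are continuous and tend to infinity as $|\lambda|\to\infty$. In particular \eqref{Eq:equimeasurable} gives $\min G_1=\min G_2$.

\emph{Step 2: the case $\alpha\le1$.} Here $|p+q|^\alpha\le|p|^\alpha+|q|^\alpha$, with strict inequality if $pq<0$. It follows that $\min G_1=G_1(\kappa)=\Psi(u,\kappa,v)$. Hence for all $u,\kappa,v$ there is $\lambda$ with
\[
\Psi(u,\kappa,v)=\Psi(u,\lambda,0)+\Psi(0,\kappa-\lambda,v).
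\]
Apply the same inequality under the integral defining $\Psi$, with $p=u\omega_1+\lambda\omega_2$ and $q=(\kappa-\lambda)\omega_2+v\omega_3$. Equality is possible only if
\begin{equation}\label{Eq:sign}
(\lambda+u\xi)(\kappa-\lambda+v\zeta)\ge0\qquad\text{on the support of }(\xi,\zeta).
\end{equation}

Suppose that this support contains points $(\xi_1,\zeta_1)$ and $(\xi_2,\zeta_2)$ with $\xi_1<\xi_2$ and $\zeta_1\neq\zeta_2$, and let $(\bar\xi,\bar\zeta)$ be their midpoint. Take $u=1$, choose $v=\pm1$ so that $v\zeta_1>v\zeta_2$, and put $\kappa=-\bar\xi-v\bar\zeta$. With $\tau=\lambda+\bar\xi$, the product in \eqref{Eq:sign} equals
\[
(\xi-\bar\xi+\tau)\bigl(v(\zeta-\bar\zeta)-\tau\bigr).
\]
It is negative at the first point if $\tau\le0$, and at the second point if $\tau\ge0$. This contradicts \eqref{Eq:sign}. Thus any two points of the support agree in at least one coordinate, so the support lies in a horizontal or a vertical line. Hence $\xi$ or $\zeta$ is a.s.\ constant, and \eqref{Eq:goal} follows from \eqref{Eq:Psi}.

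\emph{Step 3: the case $\alpha>1$.} Fix $u\ne0$ and take $v=1$. For $j=j_1j_2$ put $\Psi_j(\lambda)=\Psi(j_1u,\lambda,j_2)$. By \eqref{Eq:Psi} and Tonelli's theorem, $\Psi_j$ is continuously differentiable, and $\Psi_j'$ is locally absolutely continuous with derivative
\[
\alpha(\alpha-1)\,\EE|\lambda+j_1u\xi+j_2\zeta|^{\alpha-2}.
\]
This derivative is bounded away from zero on compact sets, and $\Psi_j'(\pm\infty)=\pm\infty$. So $\Psi_j'$ is an increasing bijection of $\RR$ whose inverse $\lambda_j$ is locally Lipschitz. The set $\{\lambda_j'=0\}$ is mapped by $\lambda_j$ to a null set. It is therefore null itself, because $\Psi_j'$ maps null sets to null sets. Thus $0<\lambda_j'(x)<\infty$ for almost every $x$.

The equality $\min G_1=\min G_2$ holds for all $\kappa$. It says that the infimal convolution of $\Psi_{11}$ and $\Psi_{00}$ equals that of $\Psi_{10}$ and $\Psi_{01}$. Taking Legendre transforms gives $\Delta\Psi_j^*=0$. Since $(\Psi_j^*)'=\lambda_j$, we get
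\begin{equation}\label{Eq:lambda_sum}
\lambda_{11}(x)+\lambda_{00}(x)=\lambda_{10}(x)+\lambda_{01}(x)\qquad\text{for all }x\in\RR.
\end{equation}
Let $x$ be a point at which all four $\lambda_j'$ exist and are positive, and let $\kappa$ be the common value in \eqref{Eq:lambda_sum}. The strictly convex functions $G_1$ and $G_2$ attain their minima at $\lambda_{11}(x)$ and $\lambda_{10}(x)$. Their second derivatives at these points exist and equal
\[
H_1=\frac1{\lambda_{11}'(x)}+\frac1{\lambda_{00}'(x)}\qquad\text{and}\qquad H_2=\frac1{\lambda_{10}'(x)}+\frac1{\lambda_{01}'(x)} .
\]
As $\varepsilon\downarrow0$ we have $\mathrm{Leb}\{G_i\le\min G_i+\varepsilon\}\sim2\sqrt{2\varepsilon/H_i}$. So \eqref{Eq:equimeasurable} gives $H_1=H_2$. Together with the derivative of \eqref{Eq:lambda_sum}, this shows that the numbers $s_j=\lambda_j'(x)$ satisfy \eqref{Eq:sum_product}. Therefore
\begin{equation}\label{Eq:ae_dichotomy}
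(\lambda_{10}'-\lambda_{00}')(\lambda_{01}'-\lambda_{00}')=0\qquad\text{almost everywhere.}
\end{equation}

These functions need not be analytic, and we use scaling instead. Let $D_u=\{\lambda_{10}'\ne\lambda_{00}'\}$ and $E=\{\lambda_{01}'\ne\lambda_{00}'\}$; the second set does not depend on $u$. Write $\lambda_{10}^u$ to show the dependence on $u$, and put $\tilde u=|u|^{\alpha-1}\sgn u$. The identity $\Psi(u,\lambda,0)=|u|^\alpha\Psi(1,\lambda/u,0)$ gives
\[
\lambda_{10}^u(x)=u\,\lambda_{10}^1(x/\tilde u),\qquad\text{and likewise}\qquad\lambda_{00}(x)=u\,\lambda_{00}(x/\tilde u).
\]
Hence $D_u=\tilde uD_1$, and by \eqref{Eq:ae_dichotomy} the set $(\tilde uD_1)\cap E$ is null for every real $\tilde u\neq0$. Suppose that $D_1$ and $E$ both had positive measure. Then they would have non-zero points of density $d$ and $e$, and the choice $\tilde u=e/d$ would give an intersection of positive measure. So one of the two sets is null.

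If $E$ is null, then $\lambda_{01}=\lambda_{00}-c$ for a constant $c$, since both functions are locally Lipschitz. Thus $\Psi_{01}'(\lambda)=\Psi_{00}'(\lambda+c)$, and the second identity in \eqref{Eq:goal} holds. If $D_1$ is null, the first one holds in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stable}]
(i) Lemma~\ref{Lem:stable_triple} applies to $(X_r,X_t,X_s)$ whenever $r<t<s$. If for some $s>t$ no variable $X_s-cX_t$ is independent of $X_t$, then for every $r<t$ some variable $X_r-cX_t$ is independent of $X_t$. So independence of $X_t$ holds throughout one of the two sides of $t$. By the Markov property it extends to independence of all values on the other side.

(ii) The variable $X_0$ is not a.s.\ zero, and we rescale so that $\EE[\ee^{\ii\lambda X_0}]=\ee^{-|\lambda|^\alpha}$. Reversing time if necessary, we may assume that the first alternative of (i) holds at $0$. By stationarity there are numbers $c_t$, $t>0$, such that $X_{s+t}-c_tX_s$ is independent of $(X_r)_{r\le s}$ for all $s$. This difference is $\SaS$, and stationarity shows that its characteristic exponent is $(1-|c_t|^\alpha)|\lambda|^\alpha$. In particular $|c_t|\le1$.

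The number $c_t$ is unique, since $X_0$ is not degenerate, and therefore $c_{s+t}=c_sc_t$. The characteristic exponent of $X_t-X_0$ is at least $|1-c_t|^\alpha|\lambda|^\alpha$, so stochastic continuity gives $c_t\to1$ as $t\downarrow0$. Hence $c_t=\ee^{-\rho t}$ with $\rho\ge0$, and $\rho>0$ because $X$ is not constant. These facts determine the finite-dimensional distributions of $X$. They are those of the $\SaS$ Ornstein-Uhlenbeck process with parameter $\rho$ and the same marginal law.
\end{proof}

For non-negative stable processes the corresponding statement follows directly from Section~\ref{sec:Main}.

\begin{prop}
Let $0<\alpha<1$. Let $(X_t)_{t\in\RR}$ be a non-constant, stationary, stochastically continuous Markov process in $\Rplus$ with $\alpha$-stable finite-dimensional distributions, and let $\gamma$ be the left endpoint of the support of $X_0$. Then $X-\gamma$ or its time reversal is a stationary CBI-process with $R(u)=-\rho u$ and $F(u)=Cu^\alpha$, where $\rho,C>0$. In other words, it is an Ornstein-Uhlenbeck-type process driven by a stable subordinator.
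\end{prop}

\begin{proof}
We may assume that $\gamma=0$. By stability, $X^{[n]}$ has the law of $n^{1/\alpha}X$ plus a deterministic function of time. Comparing the left endpoints of the marginals shows that this function is zero. So all superpositions are Markov, and $X_0$ has a density and a Laplace exponent $l(u)=C'u^\alpha$. By Theorem~\ref{thm:Stationary} we may suppose that $X$ is a stationary CBI-process.

Put $c=2^{1/\alpha}$. The processes $X^{[2]}$ and $cX$ satisfy \eqref{Eq:CBI} with coefficients $\psi(t,u)$ and $\psi(t,cu)/c$ of the state, respectively. They have the same law, so $R(cu)=cR(u)$. Since $R(u)/u$ is monotone by concavity, it is a constant $-\rho$. Stationarity gives $l(u)=\phi(t,u)+l(\psi(t,u))$, and differentiating at $t=0$ yields $F(u)=\rho ul'(u)=\rho\alpha C'u^\alpha$. Finally $\rho>0$, because $F\ge0$ and $X$ is not constant.
\end{proof}

We close with an example concerning the hypotheses of Section~\ref{sec:Main}.

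\begin{example}\label{Ex:sharp}
Let $B$ and $B'$ be independent copies of a stationary irreducible Markov chain on $\{0,1\}$ in continuous time. Every positive function on $\{0,1\}$ has the form $\ee^{-\phi-\psi y}$, so $B$ is forward affine and all its superpositions are Markov. It is not a CBI-process in either direction of time. Hence lattice marginals cannot be admitted in Theorem~\ref{thm:Stationary}.

Now let $X=B+KB'$ with $K>1$, and fix $t>0$. Then
\[
\EE\bigl[\ee^{-uX_t}\,\big|\,X_0\bigr]=\exp\bigl(-\phi(u)-\phi(Ku)-\psi(u)B_0-\psi(Ku)B_0'\bigr),
\]
where $\psi$ is positive and bounded on $(0,\infty)$. If $X$ were forward affine at $0$, we would have $\psi(Ku)=K\psi(u)$ for all $u$, which is impossible. Since $X$ is reversible, it is not backward affine either. On the other hand, $X^{[n]}$ is Markov whenever it determines the pair $(B^{[n]},B'^{[n]})$. This happens in two cases.
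\begin{enumerate}[(i)]
\item If $K$ is irrational, it happens for all $n$. So the assumption on the marginals in Theorem~\ref{thm:Main} cannot be omitted.
\item If $K$ is an integer, the marginals are lattice and it happens for all $n<K$. So condition (a) of Theorem~\ref{thm:Main} cannot be replaced by the Markov property for any fixed finite set of values of $n$.
\end{enumerate}
\end{example}

\begin{rem}
Our results are one-dimensional. In higher dimensions a process may be forward affine in some coordinates and backward affine in others, and we do not have a classification. We also do not treat real-valued stable processes that are neither symmetric nor bounded on one side. Finally, we do not know whether finitely many values of $n$ suffice in Theorem~\ref{thm:Stationary}.
\end{rem}

\appendix

\section{Additional Proofs for Section~\ref{sec:Preliminaries}}

Differentiability in time of affine processes is known in great generality; see \citet{KST2011} and \citet{KST2013}. Step 2 below is the Montgomery-Zippin averaging argument for flows, whose use for affine processes goes back to that line of work. We give a complete proof because we also have to exclude negative jumps and killing on an unspecified state space.

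\begin{proof}[Proof of Proposition~\ref{Prop:identification}]
Put $S=\supp L$ and $l(u)=-\log\EE[\ee^{-uX_0}]$. As $L$ is not lattice, it is not degenerate. So $l$ is concave, with $l(0+)=0$ and $l'>0$.

\emph{Step 1: transition kernels.} For $t,u\ge0$ there are unique real numbers $\phi(t,u)$ and $\psi(t,u)$ with
\[
\EE\bigl[\ee^{-uX_t}\,\big|\,X_0\bigr]=\ee^{-\phi(t,u)-\psi(t,u)X_0}\quad\text{a.s.}
\]
We have $\phi(0,u)=0$, $\psi(0,u)=u$ and $\phi(t,0)=\psi(t,0)=0$. The map $(t,u)\mapsto\ee^{-uX_t}$ is continuous into $L^1$. Hence $\phi+\psi X_0$ is continuous in probability, and since $X_0$ is not degenerate, $\phi$ and $\psi$ are continuous on $\Rplus^2$.

Fix $t$. For $L$-almost every $y$, the conditional law of $X_t$ given $X_0=y$ is carried by $S$ and has Laplace transform $\ee^{-\phi(t,\cdot)-y\psi(t,\cdot)}$. Such points $y$ are dense in the closed set $S$. By the continuity theorem, for \emph{every} $y\in S$ there is a probability measure $K_t(y,\cdot)$ on $S$ with this transform, and it is weakly continuous in $t$. Solving for $\phi$ and $\psi$ from two values of $y$, we see that they are smooth in $u>0$. Their $u$-derivatives are jointly continuous on $\Rplus\times(0,\infty)$.

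\emph{Step 2: the Riccati equations.} Whenever $\psi(t,u)\ge0$, the Markov property and stationarity give
\begin{equation}\label{Eq:flow}
\psi(t+s,u)=\psi(s,\psi(t,u))\qquad\text{and}\qquad\phi(t,u)=l(u)-l(\psi(t,u)).
\end{equation}
Fix $u_0>0$ and put $H(u)=\int_0^h\psi(s,u)\,\dd s$, where $h>0$ is so small that $H'>0$ near $u_0$. For $u$ near $u_0$ and small $t$ we have
\[
H(\psi(t,u))=\int_t^{t+h}\psi(s,u)\,\dd s .
\]
As $H$ is a local diffeomorphism, the right derivative $R(u)=\partial_t\psi(0,u)$ exists and equals $(\psi(h,u)-u)/H'(u)$. So $R$ is smooth on $(0,\infty)$. Define
\begin{equation}\label{Eq:F_from_R}
F(u)=-l'(u)R(u),\qquad u>0.
\end{equation}
By \eqref{Eq:flow}, the equations \eqref{Eq:Riccati} hold for $u>0$ as long as $\psi(\cdot,u)$ stays positive. In particular $\phi$ and $\psi$ are jointly smooth near $\{0\}\times(0,\infty)$, up to $t=0$.

\emph{Step 3: the jump measures.} For $y\in S$ put
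\[
g_{t,y}(u)=\frac1t\int\bigl(\ee^{-u(z-y)}-1\bigr)K_t(y,\dd z)=\frac1t\Bigl(\ee^{-\phi(t,u)-y(\psi(t,u)-u)}-1\Bigr).
\]
By Step 2, as $t\downarrow0$ this function converges to $-F-yR$ on $(0,\infty)$, together with all its derivatives.

Take first $y=0$. The function $-g_{t,0}$ is non-negative with a completely monotone derivative, and so is its limit $F$. By Bernstein's theorem, $F-F(0+)$ has the form \eqref{Eq:F}, with $0\le F(0+)<\infty$. It follows from \eqref{Eq:F_from_R} that $R\le0$.

For general $y$, the function $g_{t,y}''$ is the Laplace transform of a positive measure on the closed set $S-y\subset[-y,\infty)$. By the extended continuity theorem \citep[Sec.~XIII.1]{Feller1971}, $-F''-yR''$ is the Laplace transform of a positive measure $G_y$ on $S-y$. Here $G_0(\dd\xi)=\xi^2m(\dd\xi)$ is carried by $(0,\infty)$. By uniqueness of Laplace transforms there is a signed Radon measure $M$, with transform $-R''$, such that
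\[
G_y=G_0+yM\qquad\text{for all }y\in S.
\]
We claim that $M$ is a positive measure on $\Rplus$.

On $(-\infty,0]$ we have $G_y=yM$, so $M$ is positive there. Suppose that its support contains a point $-\eta<0$. Then $y-\eta\in S$ for every $y\in S\setminus\{0\}$. Iterating this, and using $S\subset\Rplus$, we find that $S\subset\eta\ZZ$. This is excluded, so $M$ is carried by $\Rplus$.

If $S$ is unbounded, then $M=G_y/y-G_0/y$ for arbitrarily large $y$, and hence $M\ge0$. If $S$ has a largest element $y^*$, then $G_{y^*}$ vanishes on $(0,\infty)$, and so $G_y=(1-y/y^*)G_0$ on $(0,\infty)$. A point $\eta>0$ in the support of $G_0$ would give $y+\eta\in S$ for all $y\in S\setminus\{y^*\}$, and thus $S\subset y^*+\eta\ZZ$. This is excluded as well. So $G_0=0$, and $M$ vanishes on $(0,\infty)$. The claim holds in both cases.

We may therefore write $M(\dd\xi)=2a\,\delta_0(\dd\xi)+\xi^2\mu(\dd\xi)$, with $a\ge0$ and a positive measure $\mu$ on $(0,\infty)$. In particular $R$ is concave.

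\emph{Step 4: absence of killing.} The function $g_{t,y}$ is convex on $\Rplus$ and vanishes at $0$. Hence $g_{t,y}(u)\le ug_{t,y}(1)$ for $0<u\le1$. Letting first $t\downarrow0$ and then $u\downarrow0$ gives
\begin{equation}\label{Eq:killing}
F(0+)+yR(0+)\ge0\qquad\text{for all }y\in S.
\end{equation}
So $R(0+)$ is finite. Suppose that $R(0+)<0$. Then \eqref{Eq:F_from_R} shows that $\EE[X_0]=l'(0+)$ is finite and that $F(0+)=-\EE[X_0]R(0+)$. Now \eqref{Eq:killing} says that $y\le\EE[X_0]$ for all $y\in S$, which is impossible for a non-degenerate law. Hence $R(0+)=0$.

By concavity, $|R(u)|\le|R(1)|\,u$ for $0<u\le1$. For such $u$,
\[
F(u)\le|R(1)|\,ul'(u)\le|R(1)|\,l(u),
\]
so $F(0+)=0$ and $F$ has the form \eqref{Eq:F}. Furthermore,
\[
\int\Bigl(\int_0^1u\,\ee^{-u\xi}\,\dd u\Bigr)M(\dd\xi)=-\int_0^1uR''(u)\,\dd u=R(1)-R'(1)<\infty .
\]
The inner integral is at least a constant multiple of $1\wedge\xi^{-2}$, so $\mu$ integrates $1\wedge\xi^2$. The function $R$ and the right-hand side of \eqref{Eq:R} have the same second derivative, and both vanish at $0$. Thus they agree for a suitable $\beta$.

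\emph{Step 5: conclusion.} Since $R\le0$, the pair $(F,R)$ satisfies the assumption of Theorem~\ref{Thm:KW}. The bound $|R(u)|\le|R(1)|u$ near $0$ prevents $\psi(\cdot,u)$ from reaching $0$ in finite time. So $(\phi,\psi)$ solves \eqref{Eq:Riccati} for all $t\ge0$ and $u>0$. This solution is unique because $R$ is smooth on $(0,\infty)$. Hence $K_t(y,\cdot)$ is the transition law of the CBI-process with mechanisms $(F,R)$, and $X$ is a stationary CBI-process.

Suppose that $R(u_0)=0$ for some $u_0>0$. By concavity $R$ vanishes on $[0,u_0]$, and by analyticity it vanishes everywhere. Then $F=0$ and $X$ is constant. Otherwise $R<0$ on $(0,\infty)$. In that case $\psi(t,u)\to0$ as $t\to\infty$, and $\phi(t,u)\to l(u)$ by \eqref{Eq:flow}. By \eqref{Eq:CBI}, $L$ is the limit distribution.
\end{proof}

\end{document}
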